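\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{notation}{Notation}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GP}{G\hspace{-0.2mm}P}
\newcommand{\GQ}{G\hspace{-0.2mm}Q}
\newcommand{\GX}{G\hspace{-0.2mm}X}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
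\title{Signed decomposition tableaux and\\ $K$-Stanley symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Arroyo, Hamaker, Hawkes, and Pan that strict decomposition tableaux count the coefficients in the expansion of a type C $K$-Stanley symmetric function into $K$-theoretic Schur $Q$-functions. The same argument gives a tableau rule in type B. We deduce positive formulas for the coproducts of the $K$-theoretic Schur $P$- and $Q$-functions. The proof assigns separate variables to the two halves of the Yang--Baxter operators for $K$-Stanley symmetric functions, and transfers the resulting identities from type A to types B and C.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Edelman and Greene showed in \cite{EG} that the Schur coefficients of a \emph{Stanley symmetric function} count increasing tableaux whose reading words are reduced words for a given permutation. Their theorem has two well-known extensions. Kra\'skiewicz \cite{Kr} and Lam \cite{Lam} treated signed permutations, where the tableaux have unimodal rows and the expansion is into Schur $P$- or $Q$-functions. Buch, Kresch, Shimozono, Tamvakis, and Yong \cite{BKSTY} treated $K$-theory, where reduced words are replaced by \emph{Hecke words}.

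The setting for a common generalization is provided by Kirillov and Naruse's \emph{$K$-Stanley symmetric functions} $G^B_w$ and $G^C_w$ \cite{KN}, and by Ikeda and Naruse's \emph{$K$-theoretic Schur $P$- and $Q$-functions} $\GP_\lambda$ and $\GQ_\lambda$ \cite{IN}. Arroyo, Hamaker, Hawkes, and Pan \cite[Conj.~1.3]{AHHP} conjectured that the coefficient of $\GQ_\lambda$ in $G^C_w$ counts the \emph{strict decomposition tableaux} of shape $\lambda$ whose reading words are Hecke words for $w$. They constructed an insertion algorithm that confirms the resulting identity on squarefree monomials, but showed that no extension of Kra\'skiewicz insertion can compute the expansion directly. Arroyo \cite{Ar} proved the cases that correspond to the Pieri rule for $\GQ$-functions. Marberg \cite{Ma} then used transition equations to show that the coefficients are nonnegative in types B, C, and D, and to compute them recursively. He left open the problem of finding formulas in the style of \cite{BKSTY}, both for these coefficients and for the coproducts of $\GP_\lambda$ and $\GQ_\lambda$.

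This article proves the conjecture of \cite{AHHP} for all signed permutations. We obtain it together with a rule in type B, in terms of objects that we call \emph{signed decomposition tableaux}. Rules for both coproducts follow. We do not treat type D.

The operators that define $G^B_w$ and $G^C_w$ have a parallel in Lewis and Marberg's theory of enriched set-valued $P$-partitions \cite{LM}. There, an enriched weight enumerator is built by convolving a decreasing half (the primed letters) with an increasing half (the unprimed letters). The halves meet at valleys, each of weight $2+\beta x$, and symmetry comes from Yang--Baxter relations for the formal group law $x+y+\beta xy$, adapted from \cite{FK96}. We give the two halves of our operators independent variables and antisymmetrize over those of the decreasing half. Fillings that violate the conditions on the left ends of the rows then cancel by symmetry in one alphabet, and those that violate the conditions on the right ends cancel by symmetry in the other. The two halves commute only in type A, so we also need a way to carry identities to the other types.

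Some further ingredients have precedents. Extracting coefficients inside a noncommutative algebra is the method of Fomin and Greene \cite{FG}, and the induction that removes the largest letter is in the spirit of Blasiak and Fomin \cite{BF}. The alternating sum is modeled on the coordinate Bethe ansatz for exclusion processes \cite{Sch}.

The paper is arranged as follows. Section~\ref{prelim-sect} reviews the symmetric functions involved and expresses the coefficients as residues. Section~\ref{tab-sect} states the main result, Theorem~\ref{main-thm}, and derives the conjecture and the coproduct formulas from it. Section~\ref{two-sect} develops the two-alphabet calculus. Section~\ref{skew-sect} proves the main theorem in a stronger form for skew shapes.

\section{Preliminaries}\label{prelim-sect}

\subsection{$K$-Stanley symmetric functions}

Fix $n\geq 1$. Let $W=\langle s_0,s_1,\dots,s_n\rangle$ be the group of signed permutations of $n+1$ letters, with length function $\len$. Let $\cH$ be the algebra generated by $u_0,u_1,\dots,u_n$ with relations
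\[
u_i^2=\beta u_i,\qquad u_iu_j=u_ju_i\ \ (|i-j|>1),\qquad u_iu_{i+1}u_i=u_{i+1}u_iu_{i+1}\ \ (i>0),
\]
and $u_0u_1u_0u_1=u_1u_0u_1u_0$. It has the usual basis $\{u_w\}_{w\in W}$. A sequence $(i_1,\dots,i_k)$ is a \emph{Hecke word} for $w$ if $u_{i_1}\cdots u_{i_k}=\beta^{k-\len(w)}u_w$. Set
\[
x\oplus y:=x+y+\beta xy,\qquad \bar x:=\tfrac{-x}{1+\beta x},\qquad x\ominus y:=x\oplus\bar y,\qquad A_i(x):=1+xu_i,
\]
so that $A_i(x)A_i(y)=A_i(x\oplus y)$.

Fix a type $X\in\{B,C\}$. Let $m(x):=x$ in type B and $m(x):=x\oplus x=x(2+\beta x)$ in type C. Define
\[
K(x):=A_0(m(x))\qquad\text{and}\qquad F_c(x):=A_c(x)\cdots A_1(x)K(x)A_1(x)\cdots A_c(x).
\]
One has $F_c(x)F_c(y)=F_c(y)F_c(x)$ for each $c$ \cite{KN}. The \emph{$K$-Stanley symmetric function} $G^X_w$ is the coefficient of $u_w$ in $F_n(x_1)F_n(x_2)\cdots$. Directly from the definition,
\begin{equation}\label{unit-eq}
F_c(t)F_c(\bar t)=1,\qquad\text{and}\qquad F_c(x)=1\text{ when }m(x)=0.
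\end{equation}

For a strict partition $\mu$ with $r$ parts, write $\GX_\mu$ for $\GP_\mu$ in type B and $\GQ_\mu$ in type C. In $\ell$ variables this function is zero if $r>\ell$, and otherwise \cite[Def.~2.1]{IN}
\begin{equation}\label{gx-eq}
\GX_\mu(x_1,\dots,x_\ell)=\frac{1}{(\ell-r)!}\sum_{\sigma\in S_\ell}\sigma\left[\prod_{i=1}^r\Bigl(m(x_i)x_i^{\mu_i-1}\prod_{j>i}\frac{x_i\oplus x_j}{x_i\ominus x_j}\Bigr)\right].
\end{equation}
By \cite[\S3]{IN}, the polynomials $\GP_\mu$ with $r\leq\ell$ are a basis for the symmetric polynomials $f$ such that $f(t,\bar t,x_3,\dots,x_\ell)$ is independent of $t$. The $\GQ_\mu$ are a basis for those in which, moreover, $t\oplus t$ divides $f(t,x_2,\dots)-f(0,x_2,\dots)$. So \eqref{unit-eq} shows that there is a unique expansion $G^X_w=\sum_\mu c_\mu\GX_\mu$, which has finitely many nonzero terms in any finite number of variables.

\begin{notation}
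Our results are homogeneous when $\deg\beta=-1$ and $\deg x_i=1$. Except in Section~\ref{tab-sect}, we therefore set $\beta=1$ and work over $\QQ$. Then $1+\bar x=(1+x)^{-1}$. The \emph{degree} of a rational function in a variable is the order of its pole at infinity. For a vector-valued function we take the maximum over all coordinates.
\end{notation}

\subsection{Residues}

Let $Z$ be the zero set of $m$, so $Z=\{0\}$ or $Z=\{0,-2\}$. Each $\zeta\in Z$ has $\bar\zeta=\zeta$. Write $\Res_{x}$ for the sum of the residues at $x\in Z$, with the other variables generic. Let $\Res:=\Res_{x_1}\cdots\Res_{x_\ell}$, where $x_\ell$ is treated first.

\begin{observation}\label{deg-obs}
Let $f$ be a rational function whose denominator is a product of factors $x_a$, $1+x_a$, $m(x_a)$, and $x_a\oplus x_b$ with $a<b$. Suppose for some $j$ that no factor $x_a\oplus x_j$ with $a<j$ occurs, that $f$ is regular at $x_j=-1$, and that $f$ has degree at most $-2$ in $x_j$. Then $\Res f=0$.
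\end{observation}

Indeed, the residues in $x_\ell,\dots,x_{j+1}$ preserve these properties and leave a function of $x_j$ with all of its poles in $Z$.

The next lemma is close to the generating function formulas for the duals of $\GP_\lambda$ and $\GQ_\lambda$ in \cite{Iwao,NN}.

\begin{lemma}\label{extract-lem}
If $\lambda$ and $\mu$ are strict partitions and $\lambda$ has exactly $\ell$ parts, then
\[
\Res\left[\GX_\mu(x_1,\dots,x_\ell)\prod_{a=1}^\ell\frac{x_a^{-\lambda_a}}{m(x_a)}\prod_{a<b}\frac{x_a\ominus x_b}{x_a\oplus x_b}\right]=\delta_{\lambda\mu}.
\]
\end{lemma}

\begin{proof}
By \eqref{gx-eq}, the function in brackets is a sum over sequences $(v_1,\dots,v_r)$ of distinct indices. If $J$ is the set of unused indices, then the corresponding term is
\[
\pm\prod_{i=1}^r x_{v_i}^{\mu_i-\lambda_{v_i}-1}(1+x_{v_i})^{i-v_i}\prod_{a\in J}\frac{(1+x_a)^{r+1-a}}{x_a^{\lambda_a}m(x_a)}\prod_{\substack{a<b\\ a,b\in J}}\frac{x_a-x_b}{x_a\oplus x_b}.
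\]
The sequence $(1,2,\dots,\ell)$ contributes $\delta_{\lambda\mu}$. Suppose another sequence contributes. Then $\mu_i\leq\lambda_{v_i}$ for all $i$, and $\lambda_{v_i}\leq\mu_i+i-v_i$ when $i\geq v_i$. Let $j$ be least such that $v_j$ is undefined or differs from $j$. If $j\leq r$ then $v_j>j$, so $\lambda_j>\mu_j$. If $j=v_i$ for some $i$, then $i>j$ and $\lambda_j\leq\mu_i+i-j\leq\mu_j$, which is impossible. So $j=\min J$. We have $\lambda_j>r+1-j\geq0$, and Observation~\ref{deg-obs} shows that the contribution is zero after all.
\end{proof}

\section{Decomposition tableaux}\label{tab-sect}

Here we define our tableaux by an erasing procedure, state the main theorem, and compare it with the conjecture in \cite{AHHP}.

\subsection{Signed decomposition tableaux}

A \emph{shape} is a pair $(\alpha,\gamma)$ of weakly decreasing sequences of $\ell$ nonnegative integers with $\alpha_i\leq\gamma_i$. Its $i$th row consists of the boxes $(i,j)$ with $\alpha_i<j\leq\gamma_i$. Row $1$ is on top, and the rows are \emph{not} shifted. A nonempty row $i$ is \emph{left-blocked} if $i>1$ and $\alpha_{i-1}=\alpha_i$. It is \emph{right-blocked} if $i<\ell$ and $\gamma_i=\gamma_{i+1}$. If it is neither, then it is \emph{free}.

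Let $T$ be a filling of a shape by integers that increase strictly along each row. We erase $T$ in steps indexed by
\[
\dots,\ 3,\ -3,\ 2,\ -2,\ 1,\ -1,\ 0.
\]
Step $k$ simultaneously erases all boxes containing $k$. When $k\geq0$ these are at the right ends of their rows, and we decrease the corresponding $\gamma_i$. When $k<0$ they are at the left ends, and we increase the corresponding $\alpha_i$.

\begin{definition}
The filling $T$ is a \emph{signed decomposition tableau} if every step erases boxes only from rows that are free just before that step. Let $\Tab^B(\alpha,\gamma)$ be the set of such tableaux. Let $\Tab^C(\alpha,\gamma)$ be the subset in which the last entry erased from each row is nonnegative.
\end{definition}

For a strict partition $\lambda$, set $\Tab^X(\lambda):=\Tab^X(0,\lambda)$. Define $\word(T)$ by reading the absolute values of the entries from left to right in each row, starting with the bottom row.

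\begin{theorem}\label{main-thm}
If $X\in\{B,C\}$ and $w\in W$ then
\[
G^X_w=\sum_{\lambda\text{ strict}}a^X_w(\lambda)\cdot\beta^{|\lambda|-\len(w)}\cdot\GX_\lambda,
\]
where $a^X_w(\lambda)$ is the number of $T\in\Tab^X(\lambda)$ such that $\word(T)$ is a Hecke word for $w$.
\end{theorem}

The sum is finite, as each row has at most $2n+1$ entries. The proof is completed in Section~\ref{induct-sect}.

\begin{example}
Let $w=s_1s_3$. Listing rows from the top, the tableaux in type C are
\[
(1,3),\qquad(-3,1),\qquad(-3,1,3),\qquad(-3,1\mid 1),\qquad(-3,1,3\mid1),
\]
so $G^C_w=2\GQ_{2}+\beta\GQ_3+\beta\GQ_{21}+\beta^2\GQ_{31}$. Type B has $23$ tableaux, such as $(-3,-1,1\mid-1,1)$, and
\[
G^B_w=4\GP_2+4\beta(\GP_3+\GP_{21})+\beta^2(\GP_4+6\GP_{31})+\beta^3(2\GP_{41}+\GP_{32})+\beta^4\GP_{42}.
\]
\end{example}

We record three properties of the erasing procedure.

\begin{observation}\label{erase-obs}
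Consider a step that erases boxes only from free rows.
\begin{itemize}
\item[(a)] The result is again a shape.
\item[(b)] If no row is both left- and right-blocked before the step, then the same holds afterwards.
\item[(c)] Deleting the empty rows of a shape does not change which rows are left- or right-blocked.
\end{itemize}
\end{observation}

Part (b) holds because a row can become blocked on one side only by losing a box on that side. For (c), let $i<j$. If $\alpha_i=\alpha_j$ and row $j$ is nonempty, or if $\gamma_i=\gamma_j$ and row $i$ is nonempty, then all of rows $i,\dots,j$ are nonempty.

\subsection{Strict decomposition tableaux}

A sequence $R$ of nonnegative integers is \emph{unimodal} if it has the form $r_1>\dots>r_d<\dots<r_p$. Form $\mathsf T(R)$ by negating $r_1,\dots,r_{d-1}$, and form $\mathsf B(R)$ by negating $r_1,\dots,r_d$.

\begin{definition}[{\cite[Def.~4.3]{AHHP}; see also \cite[\S2.2]{Ar}}]
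A \emph{strict decomposition tableau} of shape $\lambda$ is a sequence of unimodal rows $R_i$ of lengths $\lambda_i$ with the following properties for each pair of consecutive rows.
\begin{itemize}
\item[(S1)] The first and last entries of $R_{i+1}$ are less than the first entry of $R_i$.
\item[(S2)] If $\mathsf T(R_i)=(a_1,\dots,a_p)$ and $\mathsf B(R_{i+1})=(b_1,\dots,b_q)$, then for $1\leq j\leq q$ no element $y$ of $\{\pm a_1,\dots,\pm a_j,\pm b_{j+1},\dots,\pm b_q\}$ satisfies $b_j<y\leq a_{j+1}$.
\end{itemize}
Its \emph{reading word} is $R_\ell\cdots R_2R_1$.
\end{definition}

\begin{proposition}\label{sdt-prop}
Taking absolute values is a bijection from $\Tab^C(\lambda)$ to the set of strict decomposition tableaux of shape $\lambda$.
\end{proposition}

\begin{proof}
The increasing rows whose last erased entry is nonnegative are exactly the sequences $\mathsf T(R)$ with $R$ unimodal. So it is enough to compare the conditions on two consecutive rows. Use the notation of (S2), write $r_k=|b_k|$, and let $r_d$ be the least of these numbers. The lower row is never left-blocked when it loses a box exactly when the following holds:
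\begin{itemize}
\item[(L)] For each $k$, if $j=\#\{h<d:r_h>r_k\}$ then $a_{j+1}<-r_k$.
\end{itemize}
The upper row is never right-blocked when it loses a box exactly when the following hold:
\begin{itemize}
\item[(R1)] If $k\leq q$ and $a_k\geq0$, then $k\geq d$ and $r_k>a_k$.
\item[(R2)] If $-c<0$ is some $a_h$ and $k=\#\{h:a_h<c\}\leq q$, then $k\geq d$ and $r_k\geq c$.
\end{itemize}

Assume (S1) and (S2). We have $a_1<0$, since otherwise $b_1<a_1\leq a_2$. Now (L) follows from (S1) when $j=0$, and from (S2) with $y=-r_k$ when $j>0$. In (R1), taking $y=a_k$ shows that $b_k\geq a_k$. Equality would give $b_{k-1}<b_k\leq a_k$, so $b_k>a_k\geq 0$. In (R2), taking $y=c$ shows that $b_k\geq c>0$. Thus (R1) and (R2) hold.

Conversely, assume (L), (R1), and (R2). Condition (L) implies (S1), and also that $a_k<b_k\leq0$ for $k\leq d$. Suppose $y$ violates (S2) at $j$.

If $j<d$ then $y<0$ and $|y|<r_j<|a_k|$ for all $k\leq j$. Hence $y=-r_k$ for some $k>j$, and (L) gives $a_{j+1}<y$, a contradiction.

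If $j\geq d$ then $y>r_j$; for $j=d$ this holds because every candidate for $y$ has absolute value greater than $r_d$. If $y=r_k$ with $k>j$, then (R1) gives $r_{j+1}>a_{j+1}\geq r_k$. If $y=a_k$ with $k\leq j$, then (R1) gives $r_j>a_j\geq y$. If $y=-a_k$ with $k\leq j$, then (R2) with $c=y$ gives $r_j\geq y$. Each conclusion is a contradiction.
\end{proof}

Theorem~\ref{main-thm} therefore implies \cite[Conj.~1.3]{AHHP}:

\begin{corollary}\label{ahhp-cor}
The coefficient of $\GQ_\lambda$ in $G^C_w$ is $\beta^{|\lambda|-\len(w)}$ times the number of strict decomposition tableaux of shape $\lambda$ whose reading word is a Hecke word for $w$.
\end{corollary}

Every skew function $\GQ_{\nu/\mu}$ is of the form $G^C_w$, as is every product $\GQ_\mu\GQ_\nu$ with $\nu$ a trapezoid \cite{AHHP}. So the rules conjectured in \cite{AHHP} for these expansions also hold. Likewise, every $\GP_{\nu/\mu}$ is of the form $G^B_w$ \cite{Ma}, so Theorem~\ref{main-thm} gives its $\GP$-expansion.

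\subsection{Coproducts}

Let $\mu$ be a strict partition and let $i\geq0$. The $i$th diagonal of a shifted diagram consists of the positions $(r,r+i)$. If the shifted diagram of $\mu$ has a removable box on this diagonal, set $\mu\cdot i:=\mu$. If it has an addable box there, let $\mu\cdot i$ be the result of adding it. Otherwise $\mu\cdot i$ is undefined. Words act one letter at a time, from left to right.

\begin{corollary}
If $X\in\{B,C\}$ and $\nu$ is a strict partition then
\[
\Delta(\GX_\nu)=\sum_{\mu,\lambda}\#\{T\in\Tab^X(\lambda):\mu\cdot\word(T)=\nu\}\cdot\beta^{|\mu|+|\lambda|-|\nu|}\cdot\GX_\mu\otimes\GX_\lambda.
\]
\end{corollary}

\begin{proof}
Let $\mu u_i$ be $\beta\mu$, $\mu\cdot i$, or $0$ in the three cases above. These are the operators of \cite[\S5.2]{LM}. They satisfy $u_i^2=\beta u_i$ and commute when $|i-j|>1$. The product $u_{i+1}u_iu_{i+1}$ acts as zero for $i\geq0$, and $u_iu_{i+1}u_i$ acts as zero for $i>0$. So they define a right $\cH$-module. Take $n\geq\nu_1$. By \cite[\S5.2]{LM}, the coefficient of any $\mu\subseteq\nu$ in $\emptyset F_n(x_1)F_n(x_2)\cdots$ is $\GX_\mu$. Splitting the variables into two sets gives $\Delta(\GX_\nu)=\sum_\mu\GX_\mu\otimes f_\mu$, where $f_\mu$ is the coefficient of $\nu$ in $\mu F_n(x_1)F_n(x_2)\cdots$. Now expand this product using Theorem~\ref{main-thm}.
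\end{proof}

\section{Two alphabets}\label{two-sect}

In this section we separate the two halves of $F_c(x)$ in a Hecke algebra of type A. We then define a linear map back to $\cH$ and give criteria for it to vanish.

\subsection{Row operators}

For $N\geq0$, consider the algebra with generators $u_{-N},\dots,u_n$, subject to $u_i^2=u_i$ and the braid relations of type A. Write $H_{>c}$ for the subalgebra generated by the $u_i$ with $i>c$. For $c\geq0$ this is also a subalgebra of $\cH$. Define
\[
h_c(z):=A_c(z)A_{c-1}(z)\cdots A_{-N}(z),\qquad e_c(x):=A_{-N}(x)\cdots A_{c-1}(x)A_c(x)=h_c(\bar x)^{-1},
\]
and $C_c(z,x):=h_c(z)e_c(x)$. For fixed $c$ the elements $h_c(z)$ commute with each other \cite{FK94}, and hence also with the elements $e_c(x)$. All of them commute with $H_{>c+1}$. We regard these objects as families indexed by $N$, so identities and degree bounds are asserted for every $N$.

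\begin{lemma}\label{local-lem}
Let $B_k:=e_k(q)h_k(r)e_k(p)$ and $\kappa:=(r\oplus q)(1+p)$. If $k\geq1$ then
\begin{align}
\kappa\cdot e_k(q)\bigl(C_k(r,p)-C_{k-1}(r,p)\bigr)&=r(1+p)(1+q)(B_k-B_{k-1})+pqB_ku_k,\label{loc1}\\
\kappa\cdot e_{k-1}(q)(u_k-1)C_{k-1}(r,p)u_k&=B_ku_k-(1+p)(1+q)(1+r)B_{k-1}u_k.\label{loc2}
\end{align}
In particular, both left sides are symmetric in $p$ and $q$.
\end{lemma}

\begin{proof}
Let $D=(r\oplus q)e_{k-1}(q)u_kC_{k-1}(r,p)$. Then $B_k=(B_{k-1}+D)(1+pu_k)$, so $B_ku_k=(1+p)(B_{k-1}+D)u_k$. This gives \eqref{loc2}. The left side of \eqref{loc1} is $\kappa(B_k-B_{k-1})-q(1+p)D$. As $\kappa=r(1+p)(1+q)+q(1+p)$, it remains to note that $q(1+p)(B_k-B_{k-1}-D)=pqB_ku_k$.
\end{proof}

\subsection{Frames}

Let $R$ be the ring obtained from $\QQ[z_1,\dots,z_\ell,x_1,\dots,x_\ell]$ by inverting all $x_j$, $1+x_j$, $1+z_j$, and $z_i\oplus x_j$. A \emph{frame} is an $R$-linear combination of elements $g_\ell\otimes\dots\otimes g_0$ in the tensor product, over $H_{>1}$, of $\ell+1$ copies of $H_{>0}$. Its \emph{value} is defined linearly by
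\[
g_\ell\otimes\dots\otimes g_0\mapsto g_\ell\,C_0(z_\ell,x_\ell)\,g_{\ell-1}\cdots g_1\,C_0(z_1,x_1)\,g_0.
\]
We call $C_0(z_i,x_i)$ \emph{row $i$} and $g_i$ \emph{gap $i$}. Let $\cE$ be the module of all values, whose elements we call \emph{expressions}. A product of the same form with rows $C_c(z_i,x_i)$ for $c>0$ is also an expression, since the extra factors can be put in the gaps.

\begin{lemma}\label{faith-lem}
Every expression has a unique frame.
\end{lemma}

\begin{proof}
As a left $H_{>1}$-module, $H_{>0}$ has basis $b_k=u_1u_2\cdots u_k$ for $0\leq k\leq n$. We must show that the values of the tensors $u_v\otimes b_{k_\ell}\otimes\dots\otimes b_{k_1}$ are linearly independent. Suppose there is a relation with polynomial coefficients. Give each $u_i$ degree $1$ and each variable degree $-1$. The top-degree part is a nontrivial relation in the nil-Coxeter algebra, where $u_i^2=0$. Taking the coefficient of a $z$-monomial of lowest degree, we may replace each row by $e_0(x_i)$ and assume that the coefficients lie in $\QQ[x]$.

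We rule out such relations by induction on $\ell$, the case $\ell=0$ being clear. The leading coefficient in $x_1$ has the form
\[
\textstyle\sum_jP_j\,u_{-N}u_{-N+1}\cdots u_j=0,
\]
where the $P_j$ are combinations with $\ell-1$ rows, not all trivial. Let $k$ be least with $P_k$ nontrivial. If $u_vu_{-N}\cdots u_j=u_\sigma\neq0$, then $\sigma$ arises from $v$ by moving its first entry past larger entries to position $j+1$. So $\sigma^{-1}(-N)\geq j+1$, with equality exactly when $v$ fixes $-N$. The terms with $\sigma(k+1)=-N$ therefore show that $P_k$ vanishes on setting $u_{-N}=0$. This substitution replaces $N$ by $N-1$. Hence $P_k$ vanishes for all $N$, contrary to the inductive hypothesis.
\end{proof}

We will apply this lemma to frames that depend rationally on an extra parameter. Comparing leading Laurent coefficients shows that such a frame has the same degree and pole orders in the parameter as its value.

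The products $C_c(v',y)C_c(v,x)$ for $c=0$ and $c=1$ are unchanged if $(v,v')$ is replaced by a rearrangement $(\tilde v,\tilde v')$ and $(x,y)$ by a rearrangement $(\tilde x,\tilde y)$. Consequently
\begin{equation}\label{exch-eq}
\begin{aligned}
(v\oplus y)\,C_0(v',y)u_1C_0(v,x)={}&A_1(\tilde v'\ominus v')C_0(\tilde v',\tilde y)A_1(\tilde y\oplus\tilde v)C_0(\tilde v,\tilde x)A_1(\tilde x\ominus x)\\&-C_0(\tilde v',\tilde y)C_0(\tilde v,\tilde x).
\end{aligned}
\end{equation}
Since $H_{>0}=H_{>1}+H_{>1}u_1H_{>1}$, the module $\cE$ is stable under permutations of the $z$-variables and under permutations of the $x$-variables. For $\sigma\in S_\ell$, write $\sigma P$ for the result of the substitution $z_r\mapsto z_{\sigma(r)}$.

To find the frame of $\sigma P$, we sort its $z$-variables back into their own rows by \emph{moves}. In a move, a variable $v$ \emph{descends} from row $j$ to row $j+1$, and a variable $v'$ rises from row $j+1$ to row $j$. The frame is unchanged if $g_j\in H_{>1}$. If $g_j=g'u_1g''$ with $g',g''\in H_{>1}$, then \eqref{exch-eq} replaces $g_{j+1}\otimes g_j$ by
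\begin{equation}\label{move-eq}
\frac{g_{j+1}g'A_1(v\ominus v')\otimes A_1(x_{j+1}\oplus v')g''-g_{j+1}g'\otimes g''}{v\oplus x_{j+1}}.
\end{equation}
By Lemma~\ref{faith-lem}, all ways of sorting give the same frame.

\begin{definition}
The \emph{transfer} $\tau(P)\in\cH\otimes\QQ(x_1,\dots,x_\ell)$ of $P\in\cE$ is obtained from its frame by setting $z_i=x_i$ for all $i$ and applying
$g_\ell\otimes\dots\otimes g_0\mapsto g_\ell K(x_\ell)g_{\ell-1}\cdots K(x_1)g_0$.
\end{definition}

\begin{lemma}\label{transfer-lem}
Let $P\in\cE$.
\begin{itemize}
\item[(a)] Applying one permutation to both alphabets in $P$ applies that permutation to $\tau(P)$.
\item[(b)] If $P$ is antisymmetric in the $z$-variables, then $\tau(P)$ vanishes on $x_a=x_b$ for all $a\neq b$.
\end{itemize}
\end{lemma}

\begin{proof}
The commutation relations for $F_0$ and $F_1$ show that \eqref{exch-eq} remains true when $v=x=\tilde v'=\tilde y$ and $v'=y=\tilde v=\tilde x$, with each $C_0(t,t)$ replaced by $K(t)$. This proves (a) for adjacent transpositions, which suffices. The move \eqref{move-eq} is the identity modulo $v-v'$. Hence $Q-(a,b)Q\in(z_a-z_b)\cE$ for all $Q\in\cE$ when $b=a+1$, and for all $a\neq b$ by conjugation. This gives (b).
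\end{proof}

\subsection{Brackets}

Call an expression \emph{polynomial} if its frame has coefficients in $\QQ[z_j,x_j^{\pm1},(1+x_j)^{-1}:1\leq j\leq\ell]$. Let
\[
\Pi:=\prod_{r<j}(z_r-\bar x_j)(1+z_j)=\prod_{r<j}(z_r\oplus x_j)\frac{1+z_j}{1+x_j}.
\]

\begin{definition}
The \emph{bracket} of a polynomial expression $P$ is
\[
\langle P\rangle:=\sum_{\sigma\in S_\ell}\sgn(\sigma)\Res\frac{\tau(\sigma(\Pi P))}{\prod_am(x_a)\prod_{a<b}(x_a\oplus x_b)}\in\cH.
\]
\end{definition}

The \emph{standard sort} raises $z_1$ to row $1$, then $z_2$ to row $2$, and so on. In it, a variable starting in row $r$ descends into rows $r+1,r+2,\dots$ in turn, and never descends after it has risen. The denominators $v\oplus x_{j+1}$ in \eqref{move-eq} are therefore distinct factors of $\sigma\Pi$. Thus
\begin{equation}\label{laurent-eq}
\tau(\sigma(\Pi P))\in\cH\otimes\QQ[x_j^{\pm1},(1+x_j)^{-1}:1\leq j\leq\ell].
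\end{equation}
Note also that if $\sigma$ preserves $\{1,\dots,p\}$, then the scalar $(\sigma\Pi)|_{z=x}/\prod_{a<b}(x_a\oplus x_b)$ is the product of the analogous scalars for rows $1,\dots,p$ and for rows $p+1,\dots,\ell$.

\begin{lemma}\label{start-lem}
If $\lambda$ is a strict partition with $\ell$ parts, then the coefficient of $u_w$ in
\[
\bigl\langle x_1^{-\lambda_1}\cdots x_\ell^{-\lambda_\ell}\,C_n(z_\ell,x_\ell)\cdots C_n(z_1,x_1)\bigr\rangle
\]
is the coefficient of $\GX_\lambda$ in $G^X_w$.
\end{lemma}

\begin{proof}
The product of the rows is symmetric in $z$, and its transfer is $F_n(x_\ell)\cdots F_n(x_1)$. We have $\Pi=\prod_i\phi_i(z_i)$ for $\phi_i(z)=(1+z)^{i-1}\prod_{j>i}(z-\bar x_j)$. These polynomials are triangular with respect to the powers of $1+z$, so
\[
\sum_\sigma\sgn(\sigma)\,\sigma\Pi=\det[\phi_i(z_j)]=\prod_{a<b}\frac{z_a-z_b}{1+x_b}.
\]
At $z=x$ this is $\prod_{a<b}(x_a\ominus x_b)$. Now apply Lemma~\ref{extract-lem}.
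\end{proof}

\begin{lemma}\label{split-lem}
Let $P$ be polynomial and let $p,q\geq0$. Suppose the frame of $P$ is divisible by $z_r^q$ for each $r\leq p$, and has a pole of order at most $q$ at $x_j=0$ for each $j>p$. Then only permutations that preserve $\{1,\dots,p\}$ contribute to $\langle P\rangle$.
\end{lemma}

\begin{proof}
Suppose $j=\sigma(r)$ is the largest of $\sigma(1),\dots,\sigma(p)$ and $j>p$. All variables above $z_j$ in $\sigma P$ have smaller indices. In the standard sort, $z_j$ therefore descends to row $j$, and no later move involves that row. The factors $z_j\oplus x_s$ of $\sigma\Pi$ with $s>j$ are not needed for \eqref{laurent-eq}, so they cancel the denominators $x_j\oplus x_s$ in the bracket. By hypothesis, no negative powers of $x_j$ remain after setting $z=x$.

Consider the numerator of \eqref{move-eq} for the move that brings $z_j$ into row $j$. When $z_j=x_j\in Z$ we have $K(x_j)=1$ and $A_1(x_j\ominus v')A_1(x_j\oplus v')=1$. Later moves act in the same way on the two terms of this numerator, so their transfers cancel. Thus $m(x_j)$ divides $\tau(\sigma(\Pi P))$. After the residues in $x_\ell,\dots,x_{j+1}$ are taken, the term for $\sigma$ has no pole at $x_j\in Z$, and so it contributes zero.
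\end{proof}

\begin{lemma}\label{delete-lem}
Suppose $P$ is polynomial and involves $z_k$ and $x_k$ only through a factor $z_k^{q+\epsilon}x_k^{-q}C_c(z_k,x_k)$, where $\epsilon\in\{0,1\}$. Assume its frame is divisible by $z_r^q$ for $r<k$ and has a pole of order at most $q$ at $x_j=0$ for $j>k$. Let $\hat P$ be the expression with $\ell-1$ rows formed by deleting this factor. Then $\langle P\rangle=\langle\hat P\rangle$ if $(X,\epsilon)$ is $(B,0)$ or $(C,1)$, and $\langle P\rangle=0$ otherwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{split-lem}, only permutations that fix $k$ and preserve $\{1,\dots,k-1\}$ contribute to $\langle P\rangle$, and only the corresponding permutations contribute to $\langle\hat P\rangle$. These can be sorted without moves involving row $k$. Each term then depends on $x_k$ only through a factor $x_k^\epsilon F_c(x_k)/m(x_k)$. By \eqref{unit-eq}, its residue is the scalar $\Res_x x^\epsilon/m(x)$, which is $1$ in the two listed cases and $0$ in the others.
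\end{proof}

\subsection{A cancellation law}

Clearly $\langle P\rangle=0$ if $\Pi P$ is symmetric in $z_i$ and $z_{i+1}$. The analogue for the $x$-variables needs an extra hypothesis, because of the pole along $x_i\oplus x_{i+1}=0$. For fixed $i$, write $P|_{ab}$ for the result of substituting $z_a=x_i=t$ and $z_b=x_{i+1}=\bar t$.

\begin{proposition}\label{cancel-prop}
Let $P$ be polynomial and let $1\leq i<\ell$. Assume that
\begin{itemize}
\item[(i)] $\Pi P-(i,i+1)(\Pi P)$ is symmetric in $x_i$ and $x_{i+1}$, and
\item[(ii)] $(\Pi P)|_{ab}$ has degree at most $\ell-2$ in $t$ whenever $a>i$, $b\geq i$, and $a\neq b$.
\end{itemize}
Then $\langle P\rangle=0$.
\end{proposition}

\begin{proof}
Let $f=\sum_\sigma\sgn(\sigma)\tau(\sigma(\Pi P))$, and let $I$ be $f$ divided by the denominator in the bracket. By (i) and Lemma~\ref{transfer-lem}(a), $I$ is antisymmetric in $x_i$ and $x_{i+1}$. Interchanging $\Res_{x_i}$ and $\Res_{x_{i+1}}$ therefore negates $\Res I$. On the other hand, this interchange only adds the contribution of the pole along $x_{i+1}=\bar x_i$, which is simple by \eqref{laurent-eq}. Up to a factor independent of $t=x_i$, the residue there is
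\[
\omega=\frac{f|_{x_i=t,\,x_{i+1}=\bar t}\;dt}{(1+t)\,m(t)\,m(\bar t)\prod_{r\neq i,i+1}(x_r\oplus t)(x_r\oplus\bar t)}.
\]
Lemma~\ref{transfer-lem}(b) cancels the product over $r$. So the poles of $\omega$ in $t$ lie in $Z\cup\{-1,\infty\}$, and its residues in $t$ commute with those in the other variables. The involution $t\mapsto\bar t$ preserves $\omega$ up to sign and exchanges $-1$ with $\infty$. It is thus enough to show that $\omega$ has no pole at $\infty$, for then its residues in $Z$ sum to zero. The displayed denominator has degree at least $\ell$, so we must show that the restriction of $f$ has degree at most $\ell-2$.

Fix $\sigma$ and let $a=\sigma^{-1}(i)$ and $b=\sigma^{-1}(i+1)$. Let $\Lambda$ be the locus where $z_i=x_i=t$ and $z_{i+1}=x_{i+1}=\bar t$. A move is singular along $\Lambda$ only if $z_i$ descends into row $i+1$ or $z_{i+1}$ descends into row $i$. When $z_i$ and $z_{i+1}$ occupy rows $i$ and $i+1$ in either order, the other variables can be sorted without singular moves. Indeed, to interchange the variables in rows $i-1$ and $i+2$, first lower the upper one if $z_i$ is in row $i$, and first raise the lower one otherwise. There are now three cases.

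\emph{Case 1: $a\leq i$.} Bring $z_{i+1}$ to row $i+1$, then bring $z_i$ to row $i$, and then sort the rest. This uses one singular move if $b<i$ and none otherwise. The scalar $\sigma\Pi$ contains the factor $z_i-\bar x_{i+1}$, and also $z_{i+1}-\bar x_i$ if $b<i$. So the term for $\sigma$ restricts to zero.

\emph{Case 2: $a>i>b$.} The sets of permutations with $a<i$ and with $b<i$ are each stable under right multiplication by $(i,i+1)$. By (i) and Lemma~\ref{transfer-lem}(a), swapping $x_i$ and $x_{i+1}$ takes the sum of the terms with $a<i$ to minus the sum of the terms with $b<i$. By Case 1, the terms in the present case have total restriction zero.

\emph{Case 3: $a>i$ and $b\geq i$.} Raise $z_{i+1}$ to row $i$, raise $z_i$ to row $i+1$, and sort the other variables. No move is singular. On $\Lambda$, rows $i$ and $i+1$ are now $C_0(\bar t,t)=1$ and $C_0(t,\bar t)=1$. Multiplying together gaps $i+1$, $i$, and $i-1$ therefore gives the frame of $(\sigma(\Pi P))|_\Lambda$, viewed as an expression with $\ell-2$ rows and parameter $t$.

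One move remains, in which $z_{i+1}$ descends into row $i+1$. On $\Lambda$, formula \eqref{move-eq} reduces to $g_{j+1}g'u_1\otimes g''$, so this move just shifts the contents of gap $i$ into gap $i+1$. As $K(\bar t)K(t)=1$, the restriction of $\tau(\sigma(\Pi P))$ is the transfer of the expression with $\ell-2$ rows. By (ii) and Lemma~\ref{faith-lem}, its degree is at most $\ell-2$.
\end{proof}

\section{Skew shapes}\label{skew-sect}

We now evaluate the bracket in Lemma~\ref{start-lem} by removing one letter at a time. The intermediate stages are indexed by shapes, together with the letters already removed.

\subsection{Configurations}

\begin{definition}
Let $0\leq c\leq n$. A \emph{configuration of level $c$} consists of a shape $(\alpha,\gamma)$ with $\ell$ rows and elements $g_0,\dots,g_\ell\in H_{>c}$ such that
\begin{itemize}
\item every row is nonempty, and no row is both left- and right-blocked; and
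\item $g_i\in H_{>c+1}$ whenever $\alpha_i=\alpha_{i+1}$ or $\gamma_i=\gamma_{i+1}$.
\end{itemize}
It is \emph{stuck} if $\alpha_i=\alpha_{i+1}$ and $\gamma_i=\gamma_{i+1}$ for some $i$.
\end{definition}

To a configuration we attach the polynomial expression
\[
\Psi:=\prod_{i=1}^\ell z_i^{\alpha_i}x_i^{-\gamma_i}\pi_i\cdot g_\ell\,C_c(z_\ell,x_\ell)\,g_{\ell-1}\cdots g_1\,C_c(z_1,x_1)\,g_0,
\]
where
\[
\pi_i:=\begin{cases}1&\text{if row $i$ is not right-blocked},\\ 1+z_i&\text{if rows $i$ and $i-1$ are both right-blocked},\\ 1+\bar x_i&\text{otherwise.}\end{cases}
\]
If row $i$ of a tableau $T$ is $(k_1,\dots,k_p)$, then let $u_{T,i}:=u_{|k_1|}\cdots u_{|k_p|}\in\cH$.

\begin{theorem}\label{skew-thm}
For every configuration of level $c$, one has
\[
\langle\Psi\rangle=\sum_Tg_\ell\,u_{T,\ell}\,g_{\ell-1}\cdots g_1\,u_{T,1}\,g_0,
\]
where the sum is over all $T\in\Tab^X(\alpha,\gamma)$ with entries in $[-c,c]$.
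\end{theorem}

The proof takes up the rest of this section. We begin with a degree bound. Define
\[
Y_p:=\prod_{r\geq p}z_r^{\alpha_r}x_r^{-\gamma_r}\pi_r\cdot g_\ell\,C_c(z_\ell,x_\ell)\cdots C_c(z_{p+1},x_{p+1})\,g_p\,h_c(z_p).
\]

\begin{lemma}\label{growth-lem}
Let $p\leq a$. Then $Y_p\,h_c(z_a)^{-1}$ is a Laurent polynomial in $1+z_a$. The order of its pole at $z_a=-1$ is at most the number of $j$ with $p\leq j<a$ and $g_j\notin H_{>c+1}$. Its degree in $z_a$ is at most $\alpha_p$, except that the bound is $\alpha_p+1$ if $a=p$ and $\pi_p=1+z_p$.
\end{lemma}

\begin{proof}
Move $h_c(z_a)$ to the right until it cancels. It commutes with the rows, and for $p\leq j<a$ it replaces $g_j$ by $A_c(z_a)g_jA_c(\bar z_a)$. This element has degree at most $1$ and at most a simple pole at $-1$. It equals $g_j$ if $g_j\in H_{>c+1}$. So its degree is at most $\alpha_j-\alpha_{j+1}$, and these bounds add up to $\alpha_p-\alpha_a$. If $a>p$ and $\pi_a=1+z_a$, then $g_{a-1}\in H_{>c+1}$ while $\alpha_{a-1}>\alpha_a$, which makes up for the degree of $\pi_a$.
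\end{proof}

\subsection{Blocked rows}

Suppose row $i$ is right-blocked. Put $B_k:=e_k(x_{i+1})h_k(z_i)e_k(x_i)$ and $Y:=x_i^{-\gamma_i}Y_{i+1}g_i$. Since $g_i\in H_{>c+1}$, we can write $\Psi=Y\pi_iB_cY'$, where $Y'$ collects $z_i^{\alpha_i}$, the gaps $g_{i-1},\dots,g_0$, and the rows above row $i$ with their scalars. In the next lemma we allow $Y'$ to be any polynomial expression in rows $1,\dots,i-1$, multiplied by a polynomial in $z_i$.

\begin{lemma}\label{right-lem}
One has $\langle YMY'\rangle=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $M=(z_i-\bar x_i)B_c$;
\item[(b)] $M=e_c(x_{i+1})\bigl(C_c(z_i,x_i)-C_{c-1}(z_i,x_i)\bigr)$, when $c\geq1$;
\item[(c)] $M=e_c(x_{i+1})(u_{c+1}-1)C_c(z_i,x_i)u_{c+1}$, when $c<n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P=YMY'$ and $\kappa=(z_i\oplus x_{i+1})(1+x_i)$. Both $Y$ and $\Pi/\kappa$ are symmetric in $x_i$ and $x_{i+1}$. So is $\kappa M$, by inspection in (a) and by Lemma~\ref{local-lem} in (b) and (c). Hence $\Pi P$ is symmetric, and it remains to check hypothesis (ii) of Proposition~\ref{cancel-prop}. As $\Pi P$ vanishes at $z_i=\bar x_{i+1}$, it also vanishes at $z_i=\bar x_i$. This settles the case $b=i$.

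For $a>i$ and $b\geq i$, the factors of $\Pi|_{ab}$ containing $z_a$ have total degree $\ell-1$. The factors $z_r-\bar x_{i+1}$ have total degree $i$, and $(1+z_b)^{b-1}$ has degree $1-b$. The others are bounded, so
\begin{equation}\label{pi-eq}
\deg_t\Pi|_{ab}\leq\ell+i-b.
\end{equation}
Assume $b>i$, and write $P=\tilde Y\cdot h_c(z_a)h_c(z_b)M\cdot Y'$ with $\tilde Y=Yh_c(z_a)^{-1}h_c(z_b)^{-1}$. If $\pi_{i+1}=1+z_{i+1}$ then $\alpha_{i+1}<\alpha_i$. Lemma~\ref{growth-lem} therefore shows that the exponents of $1+z_a$ in $\tilde Y$ are at most $\alpha_i$, and those of $1+z_b$ are at least $i+1-b$. Thus
\[
\deg_t\tilde Y|_{ab}\leq\alpha_i-\gamma_i+b-i-1\leq b-i-2.
\]
It now suffices to show that $h_c(t)h_c(\bar t)M|_{ab}$ has degree at most $0$.

Consider $D_k=h_c(s')h_c(s)h_k(s)^{-1}h_k(s')^{-1}$, which is symmetric in $s$ and $s'$. The product of its middle two factors is $A_c(s)$, $1$, or $A_{c+1}(\bar s)$ for $k=c-1$, $c$, or $c+1$. So $D_c=1$, while $D_{c-1}$ is a polynomial of degree at most $1$ in each of $s,s'$, and $D_{c+1}$ is such a polynomial in $\bar s,\bar s'$. Setting $s=t$ and $s'=\bar t$, we find that $h_c(t)h_c(\bar t)B_k|_{ab}=D_kh_k(z_i)$ has degree $0$ for $k=c$ and degree at most $1$ for $k=c\pm1$. This proves the bound in (a). In (b) and (c) it follows from \eqref{loc1} and \eqref{loc2}, because $(1+t)(1+\bar t)=1$ and $\kappa|_{ab}$ has degree exactly $1$.
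\end{proof}

Part (a) says that we may use either $1+z_i$ or $1+\bar x_i$ for $\pi_i$, as long as the lower rows are left alone.

\begin{lemma}\label{stuck-lem}
If a configuration is stuck then $\langle\Psi\rangle=0$.
\end{lemma}

\begin{proof}
Suppose $\alpha_i=\alpha_{i+1}$ and $\gamma_i=\gamma_{i+1}$. Row $i+1$ is left-blocked, so $\pi_{i+1}=1$. Let $P$ be $\Psi$ with $\pi_i$ replaced by $1+z_i$, so that $\langle P\rangle=\langle\Psi\rangle$. Then $\Pi P=(z_i-\bar x_{i+1})S$, where $S$ is symmetric in $z_i,z_{i+1}$ and in $x_i,x_{i+1}$. This gives hypothesis (i) of Proposition~\ref{cancel-prop}. For $b>i$, hypothesis (ii) follows as in the previous proof. For $b=i$, we have $h_c(t)B_c|_{ab}=1$, and $1+z_i=1+\bar t$ has degree $-1$. Lemma~\ref{growth-lem} gives $\deg_tP|_{ab}\leq\alpha_i-\gamma_i-1\leq-2$, and (ii) follows from \eqref{pi-eq}.
\end{proof}

Left-blocked rows require no estimates.

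\begin{lemma}\label{left-lem}
Let $c\geq1$. Suppose a polynomial expression $P$ involves $z_i$ and $z_{i+1}$ only through a factor $(z_iz_{i+1})^qM$, where either
\begin{itemize}
\item[(a)] $M=\bigl(C_c(z_{i+1},x_{i+1})-C_{c-1}(z_{i+1},x_{i+1})\bigr)h_c(z_i)$, or
\item[(b)] $M=u_cC_{c-1}(z_{i+1},x_{i+1})(u_c-1)h_{c-1}(z_i)$.
\end{itemize}
Then $\langle P\rangle=0$.
\end{lemma}

\begin{proof}
Apply to Lemma~\ref{local-lem} the anti-automorphism fixing each $u_j$, which exchanges $h_k$ and $e_k$, and take $(p,q,r)=(z_{i+1},z_i,x_{i+1})$. Then $\kappa M$ and $\Pi/\kappa$ are both symmetric in $z_i$ and $z_{i+1}$, so $\Pi P$ is too.
\end{proof}

\subsection{Level zero}

\begin{lemma}\label{zero-lem}
Theorem~\ref{skew-thm} holds when $c=0$. That is, $\langle\Psi\rangle=g_\ell u_0g_{\ell-1}\cdots u_0g_0$ if every row is free and has one box, and $\langle\Psi\rangle=0$ otherwise.
\end{lemma}

\begin{proof}
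We use induction on $\ell$, the case $\ell=0$ being trivial. By Lemma~\ref{stuck-lem} we may assume that the configuration is not stuck.

First we show that a permutation $\sigma$ with $a=\sigma^{-1}(1)>1$ contributes zero. If row $1$ is free and has one box, then $\gamma_2\leq\alpha_1$ and this follows from Lemma~\ref{split-lem}. Otherwise, write $\Psi=Y_1e_0(x_1)g_0$. Sorting shows that
\[
\sigma Y_1=x_1^{-\gamma_1}\pi_1\cdot D\,h_0(z_1),
\]
where $D$ is an expression in rows $2,\dots,\ell$ with parameter $z_1$. By Lemmas~\ref{faith-lem} and~\ref{growth-lem}, the frame of $D$ has degree at most $\alpha_1$ in $z_1$. Its pole at $z_1=-1$ has order at most $a-1$, and at most $a-2$ if $\pi_1=(1+x_1)^{-1}$. The scalar $\sigma\Pi$ does not involve $x_1$, has degree $\ell-1$ in $z_1$, and is divisible by $(1+z_1)^{a-1}$. Also $K(x_1)/m(x_1)$ has degree $0$.

The function whose residue is the term for $\sigma$ is therefore regular at $x_1=-1$, and has degree at most $\alpha_1-\gamma_1+\deg\pi_1$ in $x_1$. This is at most $-2$, since row $1$ is right-blocked or has at least two boxes. Observation~\ref{deg-obs} shows that the term vanishes.

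Let $\Psi'$ be the expression of the configuration formed by rows $2,\dots,\ell$ and gaps $g_\ell,\dots,g_1$. The permutations fixing $1$ give
\[
\langle\Psi\rangle=\langle\Psi'\rangle\cdot\Res_{x_1}\bigl[x_1^{\alpha_1-\gamma_1}\pi_1\bigl(\tfrac1{m(x_1)}+u_0\bigr)\bigr]\cdot g_0,
\]
where Lemma~\ref{right-lem}(a) accounts for any change in $\pi_2$. If row $1$ is right-blocked, then row $2$ has at least two boxes, so $\langle\Psi'\rangle=0$. Otherwise the residue is $u_0$ if row $1$ has one box and is $0$ if it has more. In the former case row $2$ is not left-blocked, and the result follows by induction.
\end{proof}

\subsection{Removing a letter}\label{induct-sect}

\begin{proof}[Proof of Theorem~\ref{skew-thm}]
By Lemma~\ref{zero-lem} we may assume that $c\geq1$ and that the theorem holds at level $c-1$. A stuck configuration has two rows that can never become free, so both sides vanish by Lemma~\ref{stuck-lem}. Assume the configuration is not stuck. We transform $\Psi$ in four stages, none of which changes the bracket.

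\emph{Stage 1: blocked rows.} Go through the right-blocked rows from top to bottom. For each such row $i$, replace $\pi_i$ by $1+z_i$ and then $C_c(z_i,x_i)$ by $C_{c-1}(z_i,x_i)$, using Lemma~\ref{right-lem}(a) and (b). The lemma applies because the lower rows have not yet been altered.

Next go through the left-blocked rows from bottom to top. If row $i+1$ is left-blocked, then neither it nor row $i$ is right-blocked, both rows still have level $c$, and $g_i$ commutes with them. Lemma~\ref{left-lem}(a) lets us replace row $i+1$ by $C_{c-1}(z_{i+1},x_{i+1})$. Only the free rows now have level $c$.

\emph{Stage 2: expansion.} Write each free row as $A_c(z_i)C_{c-1}(z_i,x_i)A_c(x_i)$, and expand the factors $A_c(x_i)=1+x_iu_c$. The terms correspond to the sets of free rows that could lose a box at step $c$, and the factor $x_i$ decreases $\gamma_i$ by one.

Fix one term. Suppose row $i$ was right-blocked and is now free. Then row $i+1$ has contributed $u_c$, which commutes with $g_i$. As $u_c(1+z_i)=u_cA_c(z_i)$, we may replace the scalar $1+z_i$ by a factor $A_c(z_i)$ just to the left of row $i$. Every row that is now free, or has just been emptied, then has such a factor. Expand all of these factors. The choices in the free rows correspond to the possibilities for step $-c$, and the factor $z_i$ increases $\alpha_i$ by one.

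Each row that is now right-blocked keeps an unexpanded factor. This is $1+z_i$ if the row was right-blocked before. Otherwise it is $A_c(z_i)$, and the row has $u_c$ just to its right.

\emph{Stage 3: empty rows.} Apply Lemma~\ref{delete-lem} to each emptied row $k$, with $q$ equal to the new value of $\gamma_k$. A row emptied at step $c$ gives two terms, with $\epsilon=0$ and $\epsilon=1$. In either type exactly one survives, and it leaves $u_c=u_c^2$ in place of the row. A row emptied at step $-c$ has $\epsilon=0$, so the term survives in type B and vanishes in type C. Thus the surviving terms correspond bijectively to the choices for steps $c$ and $-c$ allowed in $\Tab^X(\alpha,\gamma)$. In each term, absorb the new letters $u_c$ into the gaps, and merge the gaps on the two sides of each deleted row.

\emph{Stage 4: the new configuration.} Fix a surviving term, with shape $(\alpha',\gamma')$. By Observation~\ref{erase-obs}, no row is blocked on both sides, and rows with equal $\alpha'$ or equal $\gamma'$ had no emptied row between them.

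Suppose $\gamma'_i=\gamma'_{i+1}$. Then row $i+1$ lost no box at step $c$, and row $i$ lost none at step $-c$. Apart from the unexpanded factor, gap $i$ lies in $H_{>c}$.

Suppose $\alpha'_i=\alpha'_{i+1}$. Then row $i$ lost no box at step $-c$, so gap $i$ lies in $H_{>c}$ unless row $i+1$ lost a box at step $c$. In that event row $i+1$ was free, so it must also have lost a box at step $-c$, and neither row is now right-blocked. Lemma~\ref{left-lem}(b) lets us omit the letter $u_c$ to the right of row $i+1$. The omission does not affect the corresponding sum over tableaux of shape $(\alpha',\gamma')$ with entries in $[1-c,c-1]$. Indeed, a left-blocked row of such a tableau has no entry $\pm(c-1)$, so $u_cu_{T,i+1}u_c=u_cu_{T,i+1}$.

After these omissions the gaps define a configuration of level $c-1$. Go through its right-blocked rows from bottom to top, applying Lemma~\ref{right-lem} at level $c-1$. Part (c) replaces an unexpanded factor $A_c(z_i)$ by $1+z_i$, and part (a) replaces $1+z_i$ by the new $\pi_i$. At each application the lower rows already have the required form. The term has become the expression $\Psi$ of the new configuration.

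By induction, its bracket is the sum over all ways to complete the chosen steps $c$ and $-c$ to a tableau. Adding up the terms proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Let $\lambda$ be a strict partition. The shape $(0,\lambda)$ has no right-blocked rows, so taking every $g_i=1$ gives a configuration of level $n$. Its expression $\Psi$ is the one in Lemma~\ref{start-lem}. By Theorem~\ref{skew-thm}, the coefficient of $u_w$ in $\langle\Psi\rangle$ is $a^X_w(\lambda)$. This is the claim for $\beta=1$, and homogeneity gives the general case.
\end{proof}

In type D the analogue of $K(x)/m(x)$ has degree $1$, so the estimate in the proof of Lemma~\ref{zero-lem} fails. We leave this part of Marberg's question \cite{Ma} open.

\begin{problem}
Find an analogue of Theorem~\ref{main-thm} for the $K$-Stanley symmetric functions of type D.
\end{problem}

\begin{thebibliography}{99}

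\bibitem{Ar} J. Arroyo, Pieri rule for GQs computed via strict decomposition tableaux, preprint (2025), arXiv:2511.05734.

\bibitem{AHHP} J. Arroyo, Z. Hamaker, G. Hawkes, and J. Pan, Type C $K$-Stanley symmetric functions and Kra\'skiewicz--Hecke insertion, preprint (2025), arXiv:2503.16641.

\bibitem{BF} J. Blasiak and S. Fomin, Noncommutative Schur functions, switchboards, and Schur positivity, \emph{Selecta Math.} \textbf{23} (2017), 727--766.

\bibitem{BKSTY} A. S. Buch, A. Kresch, M. Shimozono, H. Tamvakis, and A. Yong, Stable Grothendieck polynomials and $K$-theoretic factor sequences, \emph{Math. Ann.} \textbf{340} (2008), 359--382.

\bibitem{EG} P. Edelman and C. Greene, Balanced tableaux, \emph{Adv. Math.} \textbf{63} (1987), 42--99.

\bibitem{FG} S. Fomin and C. Greene, Noncommutative Schur functions and their applications, \emph{Discrete Math.} \textbf{193} (1998), 179--200.

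\bibitem{FK94} S. Fomin and A. N. Kirillov, Grothendieck polynomials and the Yang--Baxter equation, in \emph{Proc. Sixth Conference on Formal Power Series and Algebraic Combinatorics}, DIMACS, 1994, 183--190.

\bibitem{FK96} S. Fomin and A. N. Kirillov, Combinatorial $B_n$-analogues of Schubert polynomials, \emph{Trans. Amer. Math. Soc.} \textbf{348} (1996), 3591--3620.

\bibitem{IN} T. Ikeda and H. Naruse, $K$-theoretic analogues of factorial Schur $P$- and $Q$-functions, \emph{Adv. Math.} \textbf{243} (2013), 22--66.

\bibitem{Iwao} S. Iwao, Generating functions of dual $K$-theoretic $P$- and $Q$-functions and boson-fermion correspondence, preprint (2023), arXiv:2301.12741.

\bibitem{KN} A. N. Kirillov and H. Naruse, Construction of double Grothendieck polynomials of classical types using IdCoxeter algebras, \emph{Tokyo J. Math.} \textbf{39} (2017), 695--728.

\bibitem{Kr} W. Kra\'skiewicz, Reduced decompositions in hyperoctahedral groups, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{309} (1989), 903--907.

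\bibitem{Lam} T. K. Lam, \emph{B and D analogues of stable Schubert polynomials and related insertion algorithms}, PhD thesis, MIT, 1995.

\bibitem{LM} J. B. Lewis and E. Marberg, Enriched set-valued $P$-partitions and shifted stable Grothendieck polynomials, \emph{Math. Z.} \textbf{299} (2021), 1929--1972.

\bibitem{Ma} E. Marberg, Classical double Grothendieck transitions, preprint (2025), arXiv:2512.19045.

\bibitem{NN} M. Nakagawa and H. Naruse, Universal factorial Schur $P,Q$-functions and their duals, preprint (2018), arXiv:1812.03328.

\bibitem{Sch} G. M. Sch\"utz, Exact solution of the master equation for the asymmetric exclusion process, \emph{J. Stat. Phys.} \textbf{88} (1997), 427--445.

\end{thebibliography}

\end{document}
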